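\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\rg}{\mathbf{g}}
\newcommand{\rw}{\mathbf{w}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\od}{\mathrm{od}}
\newcommand{\HHI}{\mathrm{HHI}}
\newcommand{\rD}{\mathrm{D}}
\newcommand{\cinf}{C^{\infty}}
\newcommand{\coinf}{C_{\mathrm{c}}^{\infty}}
\newcommand{\p}{\partial}
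\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\WF}{WF}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\CCR}{CCR}

\begin{document}

\title{A real time construction of the Hartle-Hawking-Israel state}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of G\'erard's theorem on the Hartle-Hawking-Israel state: on a spacetime with a stationary bifurcate Killing horizon, the double KMS state of a massive Klein-Gordon field at Hawking temperature has a unique Hadamard extension to the whole spacetime, and this extension is pure.

There is no Wick rotation in the proof. The state is given by an explicit formula in terms of the generator of the Killing flow. Its Hadamard property follows from the divergence theorem in a small region adjacent to the bifurcation surface and from propagation of singularities. No hypothesis at spatial infinity is needed.
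\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

Let $(M,\rg)$ be a spacetime with a bifurcate Killing horizon of surface gravity $\kappa$, whose Killing field is time-like in the two exterior wedges $\cM^{\pm}$. Since the work of Hartle and Hawking \cite{HH} and Israel \cite{I} on the Schwarzschild black hole, one expects a free quantum field on $M$ to have a distinguished pure state, regular across the horizon and thermal in $\cM^{+}$ at the temperature $T_{\rm H}=\kappa/2\pi$. This is the {\em Hartle-Hawking-Israel} (HHI) state.

Its restriction to $\cM^{+}\cup\cM^{-}$ is a {\em double KMS state}, a notion introduced by Kay \cite{K1,K2}. Kay and Wald \cite{KW,K3} identified the {\em Hadamard condition} as the relevant notion of regularity, and proved uniqueness and thermality of invariant Hadamard states on a subalgebra attached to the horizon.

Existence was established much later. For {\em static} horizons it is due to Sanders \cite{S}, who followed a proposal of Jacobson \cite{J}; a second proof was given by G\'erard \cite{G1}. The {\em stationary} case was settled by G\'erard in \cite{G2}, see also \cite[Chap.~14]{G3}, and we know of no other proof in that generality. All these proofs use the Wick rotation. In \cite{G2} it produces a complex metric, which is extended across the bifurcation surface. The state is defined by the Calder\'on projectors of the associated Laplacian. One then has to match these projectors with the double KMS state, to compare them by pseudodifferential calculus with a reference Hadamard state, and to prove purity by an approximation argument at spatial infinity.

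We show here that the theorem of \cite{G2} can be proved on the Lorentzian manifold itself, with fewer tools and under weaker hypotheses.

\subsection{Results}

\subsubsection{Main result}
The geometric notions in the next statement are recalled in Sect.~\ref{sec2}, and the double KMS state in Subsect.~\ref{sec4.4}.

\begin{theorem}\label{main}
Let $(M,\rg,V)$ be a globally hyperbolic spacetime with a stationary bifurcate Killing horizon, a compact connected bifurcation surface $\cB$ and a wedge reflection $R$. Let $P=-\Box_{\rg}+m$, where $m\in\cinf(M)$ is strictly positive and invariant under $V$ and $R$. Then there is a quasi-free state $\omega_{\HHI}$ for $P$ on $M$ with the following properties.
\begin{enumerate}
\item It is pure and Hadamard.
\item Its restriction to $\cM^{+}\cup\cM^{-}$ is the double $\beta$-KMS state $\omega_{\rD}$ with $\beta=2\pi/\kappa$.
\item It is the only state extending $\omega_{\rD}$ whose spacetime covariances map $\coinf(M)$ continuously into $\cinf(M)$. In particular $\omega_{\rD}$ has no other Hadamard extension.
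\end{enumerate}
\end{theorem}

The proof is given in Sects.~\ref{sec5} and \ref{sec6}.

\subsubsection{Some comments}
Thm.~\ref{main} contains \cite[Thm.~1.1]{G2}. There it is assumed in addition that $m\geq m_{0}^{2}>0$, that $V$ is uniformly time-like near infinity with bounds on the lapse and shift, and that the Cauchy surface is complete (conditions (H2ii), (H3), (H4) of \cite{G2}). We use none of these. The connectedness of $\cB$ serves only to make $\kappa$ constant.

Apart from basic facts about the geometry, the Cauchy problem and wavefront sets, the proof relies on the spectral theorem, on propagation of singularities, and on the standard criterion for purity of a quasi-free state. No result of \cite{G1,G2} is used, and from \cite{S} we take only the geometric preliminaries.

\subsection{Main ideas of the construction}

\subsubsection{A formula for the state}
Let $\cE$ be the Hilbert space of solutions of finite Killing energy in $\cM^{+}$, on which $b=-\ii V$ is selfadjoint. We split a smooth solution $\phi$ on $M$ into its even and odd parts $\phi_{\ev},\phi_{\od}$ under $R$. The covariances of the double KMS state then read
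\begin{equation}\label{e1.1}
\lambda^{\pm}(\phi,\phi)=\big\|a(b)^{1/2}\phi_{\ev}\pm a(b)^{-1/2}b^{-1}\phi_{\od}\big\|^{2}_{\cE},\qquad a(k)=\frac{\tanh(\beta k/4)}{k}.
\end{equation}
The singular factor $b^{-1}$ acts only on the odd part. This part vanishes on $\cB$, which turns out to imply that it lies in $\Dom b^{-1}$. Hence \eqref{e1.1} makes sense even if the support of $\phi$ meets $\cB$, and we take it as the definition of $\omega_{\HHI}$. Purity follows in a few lines.

\subsubsection{The Hadamard property}
Only the light rays through $\cB$ present a difficulty. We apply the divergence theorem in the region $\Delta$ of Figure~\ref{fig1}. It expresses the vector in \eqref{e1.1} through the trace of $\phi$ on a piece $H$ of the horizon, up to an error controlled by $\phi$ on a compact set $Z\cup RZ$. A light ray which crosses $H$ transversally at $\cB$ never meets this set, so the error creates no singularity along it. For $\beta=2\pi/\kappa$ the horizon term contains only one sign of the affine frequency, and this is the Hadamard condition.

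\subsubsection{Relation to earlier work}
The link between the Hawking temperature and affine frequencies (Lemma~\ref{unruh}) is the argument of Unruh \cite{U}, also central in \cite{KW}. The Hadamard property was deduced from data on null hypersurfaces by Moretti \cite{M}, and for the Unruh state by Dappiaggi, Moretti and Pinamonti \cite{DMP} and G\'erard, H\"afner and Wrochna \cite{GHW}. In those works the state is {\em defined} by null data, which requires global information such as decay estimates or scattering theory. Here the horizon is used only to {\em estimate} a state which is already defined, so that a local energy inequality suffices. Working with Hilbert space valued distributions is an idea of Strohmaier, Verch and Wollenberg \cite{SVW}, and a reduction of the Hadamard condition to the wavefront sets of individual solutions appears in \cite{GHW}. Further credits are given where they apply.

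\subsection{Notations}
Sesquilinear forms are antilinear in the first argument. We set $(u|v)_{M}=\int_{M}\bar{u}v\,d{\rm Vol}_{\rg}$ and $\hat{u}(\xi)=\int\e^{-\ii x\cdot\xi}u(x)dx$. For compact $K\subset M$, $\|\phi\|_{C^{j}(K)}$ is the supremum over $K$ of the derivatives of $\phi$ of order at most $j$. The zero section of $T^{*}M$ is denoted by $o$, and the domain of dependence of a set $A$ by $D(A)$.

\section{Spacetimes with a stationary bifurcate Killing horizon}\label{sec2}

In this section we state the hypotheses and describe a neighborhood of the bifurcation surface.

\subsection{Bifurcate Killing horizons}
Let $(M,\rg)$ be globally hyperbolic, of dimension $d\geq2$ and signature $(-,+,\dots,+)$. Let $V$ be a complete Killing field with flow $\Phi_{t}$. We assume:

\medskip
\noindent(H1) $\cB=\{V=0\}$ is a compact connected submanifold of codimension $2$, it is contained in a smooth space-like Cauchy surface $\Sigma$, and $V$ is time-like on $\Sigma\setminus\cB$.
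\medskip

On $\Sigma$ we write $V=Nn+\rw$, where $n$ is the future unit normal and $\rw$ is tangent to $\Sigma$. Then $\cB=\{N=0\}$, and $|\rw|<|N|$ outside $\cB$. We set $\Sigma^{\pm}=\{\pm N>0\}$ and $\cM^{\pm}=D(\Sigma^{\pm})$. Our remaining assumptions are:

\medskip
\noindent(H2) there is a {\em wedge reflection}, that is an isometric involution $R$ of the union of $\cM^{+}\cup\cM^{-}$ and a neighborhood of $\cB$, which fixes $\cB$ pointwise, preserves $V$ and reverses the time orientation;

\smallskip
\noindent(H3) $P=-\Box_{\rg}+m$ with $m\in\cinf(M)$, $m>0$, $Vm=0$ and $m\circ R=m$.
\medskip

We use the following standard facts, see \cite[Sect.~2.1]{S} and \cite[Sect.~2]{KW}. The wedges $\cM^{\pm}$ are open and globally hyperbolic with Cauchy surfaces $\Sigma^{\pm}$. The field $\pm V$ is time-like and future directed in $\cM^{\pm}$, and $(t,y)\mapsto\Phi_{t}(y)$ is a diffeomorphism from $\rr\times\Sigma^{\pm}$ to $\cM^{\pm}$. One can choose $\Sigma$ with $R\Sigma=\Sigma$, and we do so; then $R\Sigma^{\pm}=\Sigma^{\mp}$ and $R_{*}n=-n$. The {\em surface gravity} $\kappa>0$, given by $\kappa^{2}=-\frac12\nabla^{\mu}V^{\nu}\nabla_{\mu}V_{\nu}$ on $\cB$, is constant.

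\subsection{Coordinates near the bifurcation surface}
Let $\rg_{\cB}$ and $d\theta$ be the metric and the density induced on $\cB$. The next proposition is classical; its proof is recalled in Appendix~\ref{app}.

\begin{proposition}\label{coord}
A neighborhood of $\cB$ can be identified with a neighborhood of $\{(0,0)\}\times\cB$ in $\rr^{2}\times\cB$, with variables $(X,Y,\theta)$, in such a way that:
\begin{enumerate}
\item $V=\kappa(X\p_{X}-Y\p_{Y})$ and $R(X,Y,\theta)=(-X,-Y,\theta)$;
\item on $\cB$ one has $\rg=4\,dXdY+\rg_{\cB}$ and $dN\neq0$;
\item $H=\{Y=0\}$ is a null hypersurface with induced metric $\rg_{\cB}$, and its generators are the integral curves of $\p_{X}$, which are future directed null geodesics;
\item $\Sigma$ is a graph $\{Y=Y_{\Sigma}(X,\theta)\}$ with $Y_{\Sigma}=X+O(X^{2})$, and $\{0<Y\leq Y_{\Sigma}\}\subset\cM^{+}$.
\end{enumerate}
\end{proposition}

\subsection{The region $\Delta$}
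By (2), the function $\tau=X-Y/3$ has a time-like gradient near $\cB$ and increases towards the future. We fix a small $\epsilon>0$ and set
\[
\Delta_{c}=\{0\leq Y\leq Y_{\Sigma},\ \tau\leq c\}\ \ (0<c\leq\epsilon),\qquad\Delta=\Delta_{\epsilon},\qquad Z=\Delta\cap\{\tau\geq\epsilon/2\}.
\]
Each $\Delta_{c}$ is diffeomorphic to the product of a closed triangle with $\cB$. Its past face lies in $\Sigma^{+}\cup\cB$. Its two future faces are the null face $\{Y=0,\ 0\leq X\leq c\}$ and a space-like face in $\{\tau=c\}$, whose future unit normal we also denote by $n$. We have $\Delta\setminus H\subset\cM^{+}$, and $V$ is non-zero, causal and future directed on $\Delta\setminus\cB$. If $d\sigma$ is the induced density on space-like hypersurfaces, the divergence theorem for a vector field $J$ reads
\begin{equation}\label{stokes}
\begin{split}
\int_{\Delta_{c}\cap\Sigma}\rg(J,n)d\sigma={}&\int_{0}^{c}\!\!\int_{\cB}\rg(J,\p_{X})|_{Y=0}\,d\theta dX\\
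&+\int_{\Delta\cap\{\tau=c\}}\rg(J,n)d\sigma+\int_{\Delta_{c}}\dive J\,d{\rm Vol}_{\rg}.
\end{split}
\end{equation}
Finally, $\Sigma_{0}$ will denote the union of $\Sigma\cap\Delta\cap\{\tau<\epsilon/2\}$ and its image under $R$. It is an open neighborhood of $\cB$ in $\Sigma$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.2]
\fill[gray!15] (0,0)--(3,0)--(1,1)--cycle;
\fill[gray!15] (0,0)--(-3,0)--(-1,-1)--cycle;
\fill[gray!50] (1.5,0)--(3,0)--(1,1)--(0.5,0.5)--cycle;
\fill[gray!50] (-1.5,0)--(-3,0)--(-1,-1)--(-0.5,-0.5)--cycle;
\draw (-3.8,0)--(3.8,0) node[right]{$\Sigma$};
\draw[thick] (-1.5,-1.5)--(1.5,1.5) node[right]{$H$};
\draw[dotted] (1.5,-1.5)--(-1.5,1.5);
\draw[dashed] (0.4,-1.5)--(-0.4,1.5) node[right]{$\gamma$};
\draw (3,0)--(1,1);
\draw (-3,0)--(-1,-1);
\fill (0,0) circle (1.3pt);
\node at (-0.45,0.17) {$\cB$};
\node at (1.5,0.38) {$Z$};
\node at (-1.5,-0.38) {$RZ$};
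\node at (3,0.9) {$\cM^{+}$};
\node at (-3,0.9) {$\cM^{-}$};
\end{tikzpicture}
\caption{The triangles $\Delta$ (right) and $R\Delta$ (left), and the projection of a null geodesic $\gamma$ through $\cB$.}\label{fig1}
\end{figure}

\begin{lemma}\label{ray}
Let $\gamma$ be a maximal null geodesic through $x\in\cB$ which is not tangent to $\p_{X}$ at $x$. Then $\gamma$ meets $\Delta\cup R\Delta$ only at $x$.
\end{lemma}

\begin{proof}
Since $\gamma$ meets $\Sigma$ only at $x$, it does not enter $\cM^{\pm}=D(\Sigma^{\pm})$. Another point $x'$ of $\gamma$ in $\Delta\cup R\Delta$ would therefore lie in $H\setminus\cB$. Near $x'$, one side of $H$ is contained in $\cM^{+}\cup\cM^{-}$, so $\gamma$ is tangent to $H$ at $x'$. A null vector tangent to $H$ is a multiple of $\p_{X}$. Thus $\gamma$ extends a generator of $H$. This generator meets $\Sigma$ in $\cB$, hence at $x$, contrary to the assumption.
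\end{proof}

\section{Free Klein-Gordon fields}\label{sec3}

This section fixes conventions, which agree with those of \cite{G2}, and lists the general results that we use.

\subsection{Solutions}
We refer to \cite[Chap.~3]{BGP} for the Cauchy problem. Let $\cS$ be the space of smooth complex solutions of $P\phi=0$ with compactly supported Cauchy data $(\phi,\p_{n}\phi)|_{\Sigma}$, with the topology of $\coinf(\Sigma;\cc^{2})$. It embeds continuously in $\cinf(M)$ and carries the non-degenerate Hermitian form
\[
q(\psi,\phi)=\ii\int_{\Sigma}(\p_{n}\bar{\psi}\,\phi-\bar{\psi}\,\p_{n}\phi)d\sigma.
\]
We write $q_{+}(\psi,\phi)$ for the same integral taken over $\Sigma^{+}$. The causal propagator $G=G_{\rm ret}-G_{\rm adv}$ maps $\coinf(M)$ continuously onto $\cS$, its transpose is $-G$, and
\begin{equation}\label{qG}
q(\psi,Gu)=-\ii(\psi|u)_{M},\qquad\psi\in\cS,\ u\in\coinf(M).
\end{equation}
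Since $\Sigma\setminus\cB$ is dense in $\Sigma$,
\begin{equation}\label{vanish}
\text{a smooth solution which vanishes in $\cM^{+}\cup\cM^{-}$ vanishes in $M$.}
\end{equation}

For $\phi\in\cS$ let $R\phi\in\cS$ be the solution with the same Cauchy data as $\phi\circ R$. It equals $\phi\circ R$ in $\cM^{\pm}$, hence by continuity on $\Delta\cup R\Delta$. We set
\[
\phi_{\ev}=\tfrac12(\phi+R\phi),\qquad\phi_{\od}=\tfrac12(\phi-R\phi).
\]
From $R_{*}n=-n$ we obtain
\begin{equation}\label{qsplit}
q(\psi,\phi)=q_{+}(\psi,\phi)-q_{+}(R\psi,R\phi)=2q_{+}(\psi_{\ev},\phi_{\od})+2q_{+}(\psi_{\od},\phi_{\ev}).
\end{equation}
We need three subspaces of $\cS$:
\[
\cS_{+}=G\coinf(\cM^{+}),\qquad\cS_{\rD}=G\coinf(\cM^{+}\cup\cM^{-}),\qquad\cS_{0}=\{\phi\in\cS:\phi|_{\cB}=0\}.
\]
The space $\cS_{+}$ is invariant under the flow and consists of the solutions whose data have compact support in $\Sigma^{+}$. One has $\cS_{\rD}=\cS_{+}\oplus R\cS_{+}$. Note that $\phi_{\od}$ and $V\phi$ belong to $\cS_{0}$ for every $\phi\in\cS$.

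\subsection{Quasi-free states}
A state for $P$ on $M$ is a state on the unital $*$-algebra $\CCR(\cS,q)$. This algebra is generated by elements $\Psi(\phi)$, antilinear in $\phi\in\cS$, and their adjoints $\Psi^{*}(\phi)$, subject to $[\Psi(\psi),\Psi(\phi)]=0$ and $[\Psi(\psi),\Psi^{*}(\phi)]=q(\psi,\phi)$. Restriction to $\cM^{+}\cup\cM^{-}$ means restriction to $\CCR(\cS_{\rD},q)$. The {\em covariances} $\lambda^{\pm}$ and {\em spacetime covariances} $\Lambda^{\pm}$ of a state $\omega$ are defined by
\begin{gather*}
\lambda^{+}(\psi,\phi)=\omega(\Psi(\psi)\Psi^{*}(\phi)),\qquad\lambda^{-}(\psi,\phi)=\omega(\Psi^{*}(\phi)\Psi(\psi)),\\
(u|\Lambda^{\pm}v)_{M}=\lambda^{\pm}(Gu,Gv).
\end{gather*}
One has $\Lambda^{+}-\Lambda^{-}=\ii G$. We set $\|\phi\|_{\omega}^{2}=(\lambda^{+}+\lambda^{-})(\phi,\phi)$ and use two facts.

\medskip
\noindent(Q1) Hermitian forms $\lambda^{\pm}\geq0$ with $\lambda^{+}-\lambda^{-}=q$ are the covariances of a unique gauge invariant quasi-free state \cite[Sect.~17.1]{DG}.

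\smallskip
\noindent(Q2) This state is pure, as a state on the Weyl $C^{*}$-algebra, if and only if $\|\phi\|_{\omega}=\sup_{\psi\neq0}|q(\psi,\phi)|/\|\psi\|_{\omega}$ for all $\phi$. See \cite{KW}, and \cite[Prop.~2.1]{GW} for complex fields.

\subsection{Hadamard states}\label{sec3.3}
Let $\cN\subset T^{*}M\setminus o$ be the set of null covectors, and $\cN^{\pm}$ the part of $\cN$ where $\pm\xi\cdot v>0$ for future time-like $v$. A state is {\em Hadamard} \cite{R} if $\Lambda^{\pm}$ have distributional kernels and
\[
\WF(\Lambda^{\pm})'\subset\cN^{\pm}\times\cN^{\pm},
\]
where the prime changes the sign of the second covector. In that case $\Lambda^{\pm}$ map $\coinf(M)$ into $\cinf(M)$ by \cite[Thm.~8.2.12]{H}, and do so continuously by the closed graph theorem. We use the following results on wavefront sets.

\medskip
\noindent(W1) If $Pw=0$, then $\WF(w)$ is a union of maximal bicharacteristics in $\cN$, i.e.\ of lifts of null geodesics \cite[Thm.~6.1.1]{DH}.

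\smallskip
\noindent(W2) $\WF(G)'$ consists of pairs of points of $\cN$ on a common bicharacteristic \cite[Sect.~6.5]{DH}. Hence, if $\mu$ is a compactly supported distribution, each point of $\WF(G\mu)$ lies on a bicharacteristic which meets $\WF(\mu)$ \cite[Thm.~8.2.13]{H}.

\smallskip
\noindent(W3) If $\mu$ is a tempered distribution on $\rr^{d}$ and $\hat{\mu}$ is supported in a closed cone $F$, then $\WF(\mu)\subset\rr^{d}\times F$ \cite[Lemma~8.1.7]{H}.

\section{The energy space and the double KMS state}\label{sec4}

We now introduce the generator $b$ of the Killing flow and apply \eqref{stokes} twice, first to the energy current and then to the charge current.

\subsection{The energy space}
For $\psi,\phi\in\cS$ and tangent vectors $v,v'$, the polarized stress-energy tensor is
\[
T_{\psi,\phi}(v,v')=(v\bar{\psi})(v'\phi)+(v'\bar{\psi})(v\phi)-\rg(v,v')\big(\rg(\nabla\bar{\psi},\nabla\phi)+m\bar{\psi}\phi\big).
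\]
Since $V$ is Killing and $Vm=0$, the current $T_{\phi,\phi}(V,\cdot)$ is divergence free. The dominant energy condition for the terms without $m$ gives
\begin{equation}\label{dec}
T_{\phi,\phi}(v,v')\geq-\rg(v,v')m|\phi|^{2}\geq0\quad\text{for future directed causal }v,v'.
\end{equation}
On $\Sigma^{+}$, with $e(\phi)=|\p_{n}\phi|^{2}+|\nabla^{\Sigma}\phi|^{2}+m|\phi|^{2}$, we have
\begin{equation}\label{density}
(N-|\rw|)e(\phi)\leq T_{\phi,\phi}(V,n)=Ne(\phi)+2\,{\rm Re}(\p_{n}\bar{\phi}\,\rw\phi)\leq2Ne(\phi).
\end{equation}
The {\em energy space} $\cE$ is the Hilbert space obtained from $\cS$ and the non-negative form
\[
(\psi|\phi)_{\cE}=\int_{\Sigma^{+}}T_{\psi,\phi}(V,n)d\sigma
\]
by dividing out the null space and completing. A solution and its class in $\cE$ are denoted by the same letter. The class depends only on the data on $\Sigma^{+}$. On $\cS$ we set $b=-\ii V$.

\begin{lemma}\label{energy}
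\begin{enumerate}
\item $\cS_{+}$ is dense in $\cE$.
\item $(\psi|\phi)_{\cE}=q_{+}(\psi,b\phi)=q_{+}(b\psi,\phi)$ for $\psi,\phi\in\cS$.
\item $b$ is essentially selfadjoint in $\cE$, both on $\cS$ and on $\cS_{+}$. Its closure, again denoted by $b$, satisfies $\e^{\ii tb}\phi=\phi\circ\Phi_{t}$ for $\phi\in\cS$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\vartheta\in\cinf(\rr)$ vanish on $]-\infty,1]$ and equal $1$ on $[2,+\infty[$. Given $\phi\in\cS$, multiply its data by $\vartheta(jN)$ to obtain $\phi_{j}\in\cS_{+}$. On $\Sigma^{+}$ the function $e(\phi-\phi_{j})$ is $O(j^{2})$. It is supported in the intersection of $\{N\leq2/j\}$ with a fixed compact subset of $\Sigma$, and this set has volume $O(j^{-1})$ in $\Sigma^{+}$ because $dN\neq0$ on $\cB$. By \eqref{density}, $\phi-\phi_{j}$ is bounded in $\cE$ and $(\psi|\phi-\phi_{j})_{\cE}=O(j^{-1})$ for each $\psi\in\cS$. Thus $\phi_{j}\to\phi$ weakly, which proves (1).

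(2) Let $W=\bar{\psi}\nabla\phi$. The difference of the integrands of $(\psi|\phi)_{\cE}$ and $q_{+}(\psi,b\phi)$ is $\rg(J,n)$, where
\[
J=(V\bar{\psi})\nabla\phi+\bar{\psi}\nabla V\phi-(\dive W)V=[V,W]-(\dive W)V.
\]
As $\dive V=0$, we have $J^{\nu}=\nabla_{\mu}(V^{\mu}W^{\nu}-W^{\mu}V^{\nu})$. By Stokes' formula the flux of $J$ through $\Sigma^{+}$ is the integral over $\cB$ of a component of $V\wedge W$, and $V=0$ on $\cB$. This is the first identity. The second follows because both forms are Hermitian.

(3) By (2) we have $(b\psi|\phi)_{\cE}=q_{+}(b\psi,b\phi)=(\psi|b\phi)_{\cE}$. The curve $t\mapsto\phi\circ\Phi_{t}$ is smooth in $\cS$ with derivative $\ii b(\phi\circ\Phi_{t})$, so its norm in $\cE$ is constant. The flow thus defines a strongly continuous unitary group on $\cE$. It preserves the dense subspaces $\cS$ and $\cS_{+}$ and is differentiable on them, so both are cores for its generator \cite[Thm.~VIII.10]{RS}.
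\end{proof}

\subsection{The trace on the horizon}
We parametrize $H\cap\{X>0\}$ by $X=\e^{\kappa s}$ and continue it along the flow. That is, for $\phi\in\cS$ we set
\[
\phi_{H}(s,\theta)=\phi\big(\Phi_{s-s_{0}}(\epsilon,0,\theta)\big),\qquad(s,\theta)\in\rr\times\cB,\quad\e^{\kappa s_{0}}=\epsilon,
\]
so that $\phi_{H}(s,\theta)=\phi(\e^{\kappa s},0,\theta)$ for $s\leq s_{0}$. Let $L^{2}_{H}=L^{2}(\rr\times\cB,dsd\theta)$ and $D_{s}=-\ii\p_{s}$.

\begin{proposition}\label{trace}
\begin{enumerate}
\item The map $\psi\mapsto D_{s}\psi_{H}$ extends to a bounded operator $\Gamma:\cE\to L^{2}_{H}$. One has $F(b)\Gamma^{*}=\Gamma^{*}F(D_{s})$ for every bounded Borel function $F$.
\item $\|\psi\|_{L^{2}(Z)}\leq C\|\psi\|_{\cE}$ for $\psi\in\cS$.
\end{enumerate}
\end{proposition}

\begin{proof}
Apply \eqref{stokes} to the current $T_{\psi,\psi}(V,\cdot)$. The left hand side is at most $\|\psi\|_{\cE}^{2}$. The two fluxes on the right are non-negative by \eqref{dec}, so each is at most $\|\psi\|_{\cE}^{2}$.

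On $H$ we have $T_{\psi,\psi}(V,\p_{X})dX=2\kappa X|\p_{X}\psi|^{2}dX=2|D_{s}\psi_{H}|^{2}ds$. Taking $c=\epsilon$ gives
\[
2\int_{s\leq s_{0}}|D_{s}\psi_{H}|^{2}dsd\theta\leq\|\psi\|_{\cE}^{2}.
\]
Replacing $\psi$ by $\e^{\ii tb}\psi$ replaces $\psi_{H}(s,\theta)$ by $\psi_{H}(s+t,\theta)$ and does not change the right hand side. Letting $t\to+\infty$ we see that $\Gamma$ is bounded. Moreover $\Gamma\e^{\ii tb}=\e^{\ii tD_{s}}\Gamma$, which implies the rest of (1).

The function $-\rg(V,n)m$ has a positive minimum on the compact set $Z$. By \eqref{dec}, $\int_{\Delta\cap\{\tau=c\}}|\psi|^{2}d\sigma\leq C\|\psi\|_{\cE}^{2}$ for $\epsilon/2\leq c\leq\epsilon$. Integration in $c$ gives (2).
\end{proof}

\subsection{The inverse of the generator}
We fix a real even function $\chi\in\coinf(]-\epsilon,\epsilon[)$ equal to $1$ on $[-\epsilon/2,\epsilon/2]$, and set $\chi_{H}(s)=\chi(\e^{\kappa s})$. The following proposition is the key step: (1) will give the existence of the state and (2) its Hadamard property.

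\begin{proposition}\label{inverse}
\begin{enumerate}
\item The operator $b$ is injective, $\cS_{0}\subset\Dom b^{-1}$, the map $b^{-1}:\cS_{0}\to\cE$ is sequentially continuous, and
\begin{equation}\label{qb}
q_{+}(\psi,\phi)=(\psi|b^{-1}\phi)_{\cE},\qquad\psi\in\cS,\ \phi\in\cS_{0}.
\end{equation}
\item If $\phi\in\cS_{0}$ has its data supported in $\Sigma_{0}$, then
\[
\|b^{-1}\phi-2\Gamma^{*}(\chi_{H}\phi_{H})\|_{\cE}\leq C\|\phi\|_{C^{1}(Z)}.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\psi\in\cS$, $\phi\in\cS_{0}$ and $\tilde{\phi}=\chi(\tau)\phi$. We apply \eqref{stokes} with $c=\epsilon$ to $J=\ii(\tilde{\phi}\nabla\bar{\psi}-\bar{\psi}\nabla\tilde{\phi})$. The flux through $\{\tau=\epsilon\}$ is zero. The divergence is $\ii\bar{\psi}P\tilde{\phi}=\ii\bar{\psi}[P,\chi(\tau)]\phi$, which vanishes on $\Delta\setminus Z$. On $H$ the function $\tilde{\phi}$ vanishes at $X=0$ and at $X=\epsilon$. After an integration by parts, the flux through $H$ is therefore
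\[
2\ii\int_{0}^{\epsilon}\!\!\int_{\cB}\p_{X}\bar{\psi}\,\tilde{\phi}\,d\theta dX=2(\Gamma\psi|\chi_{H}\phi_{H})_{L^{2}_{H}}.
\]
Here $\|\chi_{H}\phi_{H}\|_{L^{2}_{H}}\leq C\|\phi\|_{C^{1}(\Delta)}$, since $|\phi_{H}|\leq C\e^{\kappa s}\|\phi\|_{C^{1}(\Delta)}$ for $s\leq s_{0}$. We extend the data of $\tilde{\phi}$ by zero to $\Sigma^{+}\setminus\Delta$ and obtain
\begin{equation}\label{green}
q_{+}(\psi,\phi)=2(\Gamma\psi|\chi_{H}\phi_{H})_{L^{2}_{H}}+\ii\big(\psi\big|[P,\chi(\tau)]\phi\big)_{L^{2}(Z)}+q_{+}(\psi,\phi-\tilde{\phi}).
\end{equation}

By Prop.~\ref{trace} the first two terms are bounded by $C\|\psi\|_{\cE}\|\phi\|_{C^{1}(\Delta)}$ and $C\|\psi\|_{\cE}\|\phi\|_{C^{1}(Z)}$ respectively. Suppose that the data of $\phi$ are supported in a compact set $K\subset\Sigma$. The last term is then an integral over $(K\cap\Sigma^{+})\setminus\Sigma_{0}$. This is a compact subset of $\Sigma^{+}$, on which $N-|\rw|$ and $m$ have positive lower bounds. By \eqref{density} the last term is bounded by $C_{K}\|\psi\|_{\cE}\|\phi\|_{C^{1}(K)}$.

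It follows that $q_{+}(\psi,\phi)=(\psi|\phi')_{\cE}$ for a unique $\phi'\in\cE$, with $\|\phi'\|_{\cE}\leq C_{K}\|\phi\|_{C^{1}(\Delta\cup K)}$. By Lemma~\ref{energy} we have $(b\psi|\phi')_{\cE}=q_{+}(b\psi,\phi)=(\psi|\phi)_{\cE}$ for all $\psi$ in the core $\cS$. Hence $\phi'\in\Dom b$ and $b\phi'=\phi$. In particular the range of $b$ contains the dense space $\cS_{+}$, so $b$ is injective and $\phi'=b^{-1}\phi$. This proves (1). Under the assumption of (2) the last term in \eqref{green} vanishes, and (2) follows.
\end{proof}

\subsection{The double $\beta$-KMS state}\label{sec4.4}

\begin{definition}\label{defD}
Let $\beta>0$. The {\em double $\beta$-KMS state} $\omega_{\rD}$ is the gauge invariant quasi-free state on $\CCR(\cS_{\rD},q)$ whose covariances are, for $\phi=f+Rf'$ with $f,f'\in\cS_{+}$,
\begin{equation}\label{lambdaD}
\lambda^{\pm}_{\rD}(\phi,\phi)=\left(\begin{pmatrix}f\\f'\end{pmatrix}\,\middle|\,\frac{1}{2b\sinh(\beta b/2)}\begin{pmatrix}\e^{\pm\beta b/2}&-1\\-1&\e^{\mp\beta b/2}\end{pmatrix}\begin{pmatrix}f\\f'\end{pmatrix}\right)_{\cE\oplus\cE}.
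\end{equation}
\end{definition}

The operator in \eqref{lambdaD} has entries which are $O(1+b^{-2})$, so the right hand side makes sense as a quadratic form on $\Dom b^{-1}\supset\cS_{+}$. The conditions in (Q1) will be checked in Prop.~\ref{state}. For $f'=0$ one finds, using \eqref{qb}, the usual thermal covariances $q(f,(1-\e^{-\beta b})^{-1}f)$ and $q(f,(\e^{\beta b}-1)^{-1}f)$.

\begin{remark}
This is Kay's state \cite{K1,K2}, in the form used in \cite[Sects.~5 and 8]{G2}. Indeed, by Lemma~\ref{energy}, $\cE$ is the completion of $\coinf(\Sigma^{+};\cc^{2})$ for the Killing energy, and $b$ is the only selfadjoint extension of $-\ii V$ from this space. In \cite{G2} the covariances are written as $\pm(q\oplus-q)\circ C^{\pm}_{\beta}$, acting on $(f,f')$, where
\[
C^{+}_{\beta}=1-C^{-}_{\beta}=\begin{pmatrix}(1-\e^{-\beta b})^{-1}&\e^{\beta b/2}(1-\e^{\beta b})^{-1}\\\e^{-\beta b/2}(1-\e^{-\beta b})^{-1}&(1-\e^{\beta b})^{-1}\end{pmatrix}.
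\]
Inserting $q=(\cdot|b^{-1}\cdot)_{\cE}$ gives \eqref{lambdaD}.
\end{remark}

\section{The HHI state}\label{sec5}

In this section we extend $\omega_{\rD}$ to a pure state on $M$. The value of $\beta>0$ plays no role yet.

\subsection{Construction of the state}
The function $a(k)=k^{-1}\tanh(\beta k/4)$ is smooth and even, and $C^{-1}(1+|k|)^{-1}\leq a(k)\leq C$. For $\psi,\phi\in\cS$ we set
\begin{equation}\label{defL}
L^{\pm}\phi=a(b)\phi_{\ev}\pm b^{-1}\phi_{\od},\qquad\lambda^{\pm}(\psi,\phi)=(L^{\pm}\psi|a(b)^{-1}L^{\pm}\phi)_{\cE}.
\end{equation}
Recall that $\phi_{\od}\in\cS_{0}$, and note that
\[
\|a(b)^{-1}b^{-1}\phi_{\od}\|_{\cE}\leq C\big(\|b^{-1}\phi_{\od}\|_{\cE}+\|\phi_{\od}\|_{\cE}\big).
\]
By Prop.~\ref{inverse} (1), both $L^{\pm}$ and $a(b)^{-1}L^{\pm}$ are therefore well defined and continuous from $\cS$ to $\cE$.

\begin{proposition}\label{state}
The forms $\lambda^{\pm}$ are the covariances of a gauge invariant quasi-free state $\omega$ on $M$, whose restriction to $\cM^{+}\cup\cM^{-}$ is $\omega_{\rD}$.
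\end{proposition}

\begin{proof}
The forms are non-negative because $a>0$. By \eqref{qb} and \eqref{qsplit},
\begin{equation}\label{ccr}
(\lambda^{+}-\lambda^{-})(\psi,\phi)=2(\psi_{\ev}|b^{-1}\phi_{\od})_{\cE}+2(b^{-1}\psi_{\od}|\phi_{\ev})_{\cE}=q(\psi,\phi),
\end{equation}
so (Q1) applies. Let $\phi=f+Rf'$ with $f,f'\in\cS_{+}$. As elements of $\cE$ we have $\phi_{\ev}=\frac12(f+f')$ and $\phi_{\od}=\frac12(f-f')$, hence
\begin{equation}\label{LD}
L^{\pm}\phi=\pm\left(\frac{\e^{\pm\beta b/4}}{2b\cosh(\beta b/4)}f-\frac{\e^{\mp\beta b/4}}{2b\cosh(\beta b/4)}f'\right).
\end{equation}
Since $a(k)(2k\cosh(\beta k/4))^{2}=2k\sinh(\beta k/2)$, we obtain \eqref{lambdaD}.
\end{proof}

\begin{definition}
The {\em Hartle-Hawking-Israel state} $\omega_{\HHI}$ is the state $\omega$ for $\beta=2\pi/\kappa$.
\end{definition}

\subsection{Purity}
The proof below rests on an invariant subspace argument of a kind familiar from Kay's work on one-particle structures \cite{K2}.

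\begin{proposition}\label{pure}
The state $\omega$ is pure, and $\cS_{\rD}$ is dense in $\cS$ for the norm $\|\cdot\|_{\omega}$.
\end{proposition}

\begin{proof}
Consider the injective selfadjoint operators $A_{1}=a(b)^{1/2}$ and $A_{2}=a(b)^{-1/2}b^{-1}$, and define $I:\cS\to\cE\oplus\cE$ by $I\phi=(A_{1}\phi_{\ev},A_{2}\phi_{\od})$. By \eqref{defL} and \eqref{ccr},
\[
\|\phi\|_{\omega}^{2}=2\|I\phi\|^{2},\qquad q(\psi,\phi)=2\left(I\psi\,\middle|\,\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)I\phi\right).
\]
In view of (Q2), both statements follow if $I\cS_{\rD}$ is dense in $\cE\oplus\cE$.

For $f\in\cS_{+}$ we have $I(f+Rf)=(A_{1}f,0)$ and $I(f-Rf)=(0,A_{2}f)$. It thus suffices to show that the orthogonal projection $\Pi_{j}$ onto $(A_{j}\cS_{+})^{\perp}$ is zero for $j=1,2$. The space $A_{j}\cS_{+}$ is invariant under all $\e^{\ii tb}$, so $\Pi_{j}$ commutes with the functions of $b$. Hence $A_{j}\Pi_{j}f=\Pi_{j}A_{j}f=0$ for $f\in\cS_{+}$. As $A_{j}$ is injective and $\cS_{+}$ is dense, $\Pi_{j}=0$.
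\end{proof}

\section{Hadamard property and uniqueness of the HHI state}\label{sec6}

From now on $\beta=2\pi/\kappa$. To each $\zeta\in\cE$ we associate the two distributions
\[
w^{\pm}_{\zeta}(u)=(\zeta|L^{\pm}Gu)_{\cE},\qquad u\in\coinf(M).
\]
They solve the Klein-Gordon equation, because $GP=0$. The Hadamard property will be deduced from the following statement.

\begin{proposition}\label{wf}
$\WF(w^{\pm}_{\zeta})\subset\cN^{\mp}$ for all $\zeta\in\cE$.
\end{proposition}

\subsection{The Hawking temperature}
We start with the counterpart of $L^{\pm}$ on the horizon. Let $h(X,\theta)$ be a Schwartz function on $\rr\times\cB$. We set
\[
h_{\ev/\od}(s,\theta)=\tfrac12\big(h(\e^{\kappa s},\theta)\pm h(-\e^{\kappa s},\theta)\big),
\]
and
\[
\ell^{\pm}h=a(D_{s})D_{s}h_{\ev}\pm h_{\od}.
\]
The functions $D_{s}h_{\ev}$ and $h_{\od}$ are bounded by $\e^{-\kappa|s|}$ times a Schwartz seminorm of $h$. Hence $\ell^{\pm}$ are continuous from the Schwartz space to $L^{2}_{H}$. The next lemma is the only place where the value of $\beta$ matters.

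\begin{lemma}\label{unruh}
Let $h(X,\theta)=\int\e^{-\ii Xp}c(p,\theta)dp$ with $c\in\coinf(\{\pm p>0\}\times\cB)$. Then $\ell^{\pm}h=0$.
\end{lemma}

\begin{proof}
The substitution $X\mapsto-X$ exchanges the two cases, so we take the upper sign. We omit $\theta$ from the notation. The function $h$ is entire, and $\p_{X}h$ decays rapidly in $\{{\rm Im}\,X\leq0\}$. Since $\beta/2=\pi/\kappa$, the entire function $F(z)=-\ii\p_{z}\big(h(\e^{\kappa z})\big)$ is $O(\e^{-\kappa|{\rm Re}\,z|})$ in the strip $-\beta/2\leq{\rm Im}\,z\leq0$, and
\[
2D_{s}h_{\ev/\od}(s)=F(s)\pm F(s-\ii\beta/2).
\]
By Cauchy's theorem the Fourier transform of $F(\cdot-\ii\beta/2)$ is $\e^{\beta k/2}\hat{F}(k)$. The Fourier transform of $2D_{s}\ell^{+}h$ is therefore
\[
\big(\tanh(\beta k/4)(1+\e^{\beta k/2})+1-\e^{\beta k/2}\big)\hat{F}(k)=0.
\]
So $\ell^{+}h$ is independent of $s$. Being square integrable, it vanishes.
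\end{proof}

\subsection{Proof of Prop.~\ref{wf}}
Every maximal null geodesic meets $\Sigma$. By (W1) it is enough to show that
\begin{equation}\label{goal}
(x,\xi)\notin\WF(w^{\pm}_{\zeta})\quad\text{if }x\in\Sigma\text{ and }(x,\xi)\in\cN^{\pm}.
\end{equation}

\subsubsection{Points of $\Sigma\setminus\cB$}
This case amounts to the Hadamard property of KMS states, due to Sahlmann and Verch \cite{SV}. We include a direct proof. Let $x\in\Sigma^{+}$. We use the Killing time $t$ and local coordinates $y$ on $\Sigma^{+}$, with dual variables $(\eta_{0},\eta')$, and consider
\[
u=\varphi_{0}(t)\varphi_{1}(y)\e^{-\ii(t\eta_{0}+y\cdot\eta')},
\]
where $\varphi_{0}\otimes\varphi_{1}$ is a cutoff function equal to $1$ near $x$. By \eqref{density} there are vectors $z_{\eta'}\in\cE$, bounded uniformly in $\eta'$, such that
\[
(\psi|z_{\eta'})_{\cE}=-\ii\int_{\Sigma^{+}}\bar{\psi}\,\varphi_{1}\e^{-\ii y\cdot\eta'}Nd\sigma,\qquad\psi\in\cS.
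\]
We have $Gu\in\cS_{+}$ and $d{\rm Vol}_{\rg}=Ndtd\sigma$. From \eqref{qb} and \eqref{qG} we get
\[
(\psi|b^{-1}Gu)_{\cE}=-\ii(\psi|u)_{M}=\int\varphi_{0}(t)\e^{-\ii t\eta_{0}}(\e^{\ii tb}\psi|z_{\eta'})_{\cE}\,dt,
\]
that is $b^{-1}Gu=\hat{\varphi}_{0}(b+\eta_{0})z_{\eta'}$. By \eqref{LD} with $f'=0$,
\[
\|L^{\pm}Gu\|_{\cE}\leq C\sup_{k\in\rr}\,(1+\e^{\mp\beta k/2})^{-1}|\hat{\varphi}_{0}(k+\eta_{0})|.
\]
This decays rapidly as $\eta_{0}\to\pm\infty$. Indeed the second factor does so if $|k+\eta_{0}|\geq|\eta_{0}|/2$. Otherwise $\mp k\geq|\eta_{0}|/2$, and the first factor is exponentially small. Since $\pm\xi\cdot V>0$, we have $\pm\eta_{0}\geq C^{-1}|\eta|$ in a conic neighborhood of $\xi$, and \eqref{goal} follows for $x\in\Sigma^{+}$.

The reflection $R$ exchanges the retarded and advanced propagators, so that $RGu=-G(u\circ R)$ for $u\in\coinf(\cM^{-})$. Moreover $L^{\pm}=L^{\mp}R$. Hence $w^{\pm}_{\zeta}(u)=-w^{\mp}_{\zeta}(u\circ R)$ for such $u$. As $R$ also exchanges $\cN^{+}$ and $\cN^{-}$, \eqref{goal} holds for $x\in\Sigma^{-}$.

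\subsubsection{Points of $\cB$}
We first write $w^{\pm}_{\zeta}$ near $\cB$ as the wave produced by a source in $\Delta\cup R\Delta$. Let $\phi\in\cS$ have its data supported in $\Sigma_{0}$, and let $h(X,\theta)=\chi(X)\phi(X,0,\theta)$. Then
\[
\chi_{H}(\phi_{\od})_{H}=h_{\od},\qquad\chi_{H}(b\phi_{\ev})_{H}=D_{s}h_{\ev}-(D_{s}\chi_{H})(\phi_{\ev})_{H},
\]
and the last term involves only the values of $\phi_{\ev}$ on $Z\cap H$. Both $\phi_{\od}$ and $b\phi_{\ev}$ lie in $\cS_{0}$ and have data supported in $\Sigma_{0}$. Applying Prop.~\ref{inverse} (2) to them gives
\[
\|b^{-1}\phi_{\od}-2\Gamma^{*}h_{\od}\|_{\cE}+\|\phi_{\ev}-2\Gamma^{*}D_{s}h_{\ev}\|_{\cE}\leq C\|\phi\|_{C^{2}(Z\cup RZ)}.
\]
Since $a$ is bounded and $a(b)\Gamma^{*}=\Gamma^{*}a(D_{s})$, it follows that
\begin{equation}\label{key}
\|L^{\pm}\phi-2\Gamma^{*}\ell^{\pm}h\|_{\cE}\leq C\|\phi\|_{C^{2}(Z\cup RZ)}.
\end{equation}
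Define a distribution $\mu_{0}$, supported in $H\cap(\Delta\cup R\Delta)$, by
\[
\mu_{0}(\varphi)=2\big(\Gamma\zeta\,\big|\,\ell^{\pm}(\chi(X)\varphi|_{Y=0})\big)_{L^{2}_{H}},\qquad\varphi\in\cinf(M).
\]
By \eqref{key} and the Hahn-Banach theorem, the linear form $\phi\mapsto(\zeta|L^{\pm}\phi)_{\cE}-\mu_{0}(\phi)$ extends to a distribution $\mu_{1}$ supported in $Z\cup RZ$. If $u$ is supported in the open neighborhood $D(\Sigma_{0})$ of $\cB$, the data of $Gu$ are supported in $\Sigma_{0}$, so that $w^{\pm}_{\zeta}(u)=(\mu_{0}+\mu_{1})(Gu)$. In other words
\begin{equation}\label{source}
w^{\pm}_{\zeta}=-G(\mu_{0}+\mu_{1})\quad\text{in }D(\Sigma_{0}).
\end{equation}

Now let $x=(0,0,\theta_{0})\in\cB$ and $(x,\xi)\in\cN^{\pm}$. Assume first that $\xi\cdot\p_{X}\neq0$. Then $\pm\xi\cdot\p_{X}>0$, and the null geodesic defined by $(x,\xi)$ is not tangent to $\p_{X}$ at $x$. By Lemma~\ref{ray} it misses $\supp\mu_{1}$ and can meet $\supp\mu_{0}$ only at $x$, through which it passes once. By \eqref{source} and (W2), it suffices to show that $(x,\xi)\notin\WF(\mu_{0})$.

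Choose a chart of $\cB$ at $\theta_{0}$, and a cutoff function $\chi_{1}(\theta)$ supported in this chart and equal to $1$ near $\theta_{0}$. Near $x$, $\mu_{0}$ coincides with the tempered distribution on $\rr^{d}$ given by
\[
\tilde{\mu}(\varphi)=2\big(\Gamma\zeta\,\big|\,\ell^{\pm}(\chi_{1}(\theta)\varphi|_{Y=0})\big)_{L^{2}_{H}}.
\]
Let $p$ be the variable dual to $X$. If $c\in\coinf(\rr^{d})$ is supported in $\{\pm p>0\}$, then $\tilde{\mu}(\hat{c})=0$ by Lemma~\ref{unruh}. The Fourier transform of $\tilde{\mu}$ is thus supported in $\{\pm p\leq0\}$, and $(x,\xi)\notin\WF(\mu_{0})$ by (W3). This proves \eqref{goal}, for both signs, when $\xi\cdot\p_{X}\neq0$.

To treat the remaining covectors, we reverse the time orientation and replace $V$ by $-V$. The hypotheses are preserved, and so are $\Sigma^{\pm}$, $R$, $\kappa$ and $\cE$. The operators $b$ and $G$ change sign, so $L^{\pm}$ becomes $L^{\mp}$ and $w^{\pm}_{\zeta}$ becomes $-w^{\mp}_{\zeta}$, while $\cN^{\pm}$ becomes $\cN^{\mp}$. The coordinates $X$ and $Y$ are exchanged, see \eqref{exp}. What we have just proved therefore also gives \eqref{goal} when $\xi\cdot\p_{Y}\neq0$. By Prop.~\ref{coord} (2), a non-zero null covector at $x$ cannot annihilate both $\p_{X}$ and $\p_{Y}$. The proof of Prop.~\ref{wf} is complete. \qed

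\subsection{Proof of Thm.~\ref{main}}
Statement (2) and the purity of $\omega_{\HHI}$ are contained in Props.~\ref{state} and \ref{pure}.

\subsubsection{The Hadamard property}
The spacetime covariances of $\omega_{\HHI}$ are
\begin{equation}\label{Lambda}
(u_{1}|\Lambda^{\pm}u_{2})_{M}=(L^{\pm}Gu_{1}|a(b)^{-1}L^{\pm}Gu_{2})_{\cE}=(a(b)^{-1}L^{\pm}Gu_{1}|L^{\pm}Gu_{2})_{\cE}.
\end{equation}
They have distributional kernels, since $L^{\pm}G$ and $a(b)^{-1}L^{\pm}G$ are continuous from $\coinf(M)$ to $\cE$.

Let $(x_{1},\xi_{1})\notin\cN^{\pm}\cup o$. In a chart, choose a cutoff function $\varphi$ equal to $1$ near $x_{1}$ and a closed conic neighborhood $F$ of $\xi_{1}$, such that $\supp\varphi\times F$ does not meet $\cN^{\pm}$. By Prop.~\ref{wf}, $w^{\pm}_{\zeta}(\varphi\e^{\ii x\cdot\eta})$ decays rapidly for $\eta\in F$, for every $\zeta\in\cE$. By the uniform boundedness principle,
\[
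\sup_{\eta\in F}\,(1+|\eta|)^{j}\,\|L^{\pm}G(\varphi\e^{\ii x\cdot\eta})\|_{\cE}<\infty\quad\text{for all }j.
\]
On the other hand, for any cutoff function $\tilde{\varphi}$ in any chart, $\|a(b)^{-1}L^{\pm}G(\tilde{\varphi}\e^{\ii x\cdot\eta})\|_{\cE}$ grows at most polynomially in $\eta$. The Cauchy-Schwarz inequality in \eqref{Lambda} shows that $(x_{1},\xi_{1})$ is neither the first nor the second component of a point of $\WF(\Lambda^{\pm})'$. Therefore
\[
\WF(\Lambda^{\pm})'\subset(\cN^{\pm}\cup o)\times(\cN^{\pm}\cup o).
\]
We conclude as in \cite{SVW}. The sets $\WF(\Lambda^{+})'$ and $\WF(\Lambda^{-})'$ are disjoint and $\Lambda^{+}-\Lambda^{-}=\ii G$. Both sets are hence contained in $\WF(G)'\subset\cN\times\cN$. This gives $\WF(\Lambda^{\pm})'\subset\cN^{\pm}\times\cN^{\pm}$ and finishes the proof of (1).

\subsubsection{Uniqueness}
By Subsect.~\ref{sec3.3}, every Hadamard state, in particular $\omega_{\HHI}$, has the mapping property in (3). Let $\omega'$ be any extension of $\omega_{\rD}$ with this property. We first compare the covariances, cf.\ \cite[Prop.~7.4]{G1}. Fix a sign and let $\Theta$ be the difference of the corresponding spacetime covariances of $\omega'$ and $\omega_{\HHI}$. For each $u\in\coinf(M)$, $\Theta u$ is a smooth solution. If $v\in\coinf(\cM^{+}\cup\cM^{-})$, then $\Theta v$ vanishes in $\cM^{+}\cup\cM^{-}$, so $\Theta v=0$ by \eqref{vanish}. As $\Theta$ is Hermitian, $(v|\Theta u)_{M}=\overline{(u|\Theta v)_{M}}=0$ for all such $v$ and all $u\in\coinf(M)$. Using \eqref{vanish} again we get $\Theta=0$. This proves (3) among gauge invariant quasi-free states.

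As in Kay's uniqueness theorem \cite{K3}, the restriction to quasi-free states can be dropped. The norms $\|\cdot\|_{\omega'}$ and $\|\cdot\|_{\omega_{\HHI}}$ coincide. For either state $\omega$ and any $A\in\CCR(\cS,q)$, the Cauchy-Schwarz inequality gives
\[
|\omega(\Psi^{(*)}(\phi)A)|\leq\|\phi\|_{\omega}\,\omega(A^{*}A)^{1/2},\qquad|q(\psi,\phi)|\leq\|\psi\|_{\omega}\|\phi\|_{\omega}.
\]
The commutation relations allow us to move any factor of a monomial to the left. Hence all $n$-point functions of the two states are continuous in each argument for this norm. They agree on $\cS_{\rD}$, which is dense by Prop.~\ref{pure}. Therefore $\omega'=\omega_{\HHI}$. \qed

\appendix
\section{Proof of Prop.~\ref{coord}}\label{app}

At $\theta\in\cB$, the endomorphism $\nabla V$ of $T_{\theta}M$ is antisymmetric and vanishes on $T_{\theta}\cB$. It is thus a generator of boosts of the Lorentzian plane $(T_{\theta}\cB)^{\perp}$, with eigenvalues $\pm\kappa$ by the definition of $\kappa$. The vector $\nu=\kappa^{-1}\nabla_{n}V$ is a unit normal to $\cB$ in $\Sigma$, and $\nabla_{\nu}V=\kappa n$. In particular $\p_{\nu}N=-\rg(\nabla_{\nu}V,n)=\kappa$, and
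\[
d\Phi_{t}(\nu\pm n)=\e^{\pm\kappa t}(\nu\pm n).
\]
The differential of $R$ at $\theta$ commutes with $\nabla V$ and sends $n$ to $-n$, hence $\nu$ to $-\nu$. Since $\cB$ is compact, the map
\begin{equation}\label{exp}
(X,Y,\theta)\mapsto\exp_{\theta}\big(X(\nu+n)+Y(\nu-n)\big)
\end{equation}
is a diffeomorphism onto a neighborhood of $\cB$ for small $|X|,|Y|$. Isometries commute with the exponential map, which gives (1). Statement (2) follows from $\p_{X}=\nu+n$ and $\p_{Y}=\nu-n$ on $\cB$.

The curves $X\mapsto(X,0,\theta)$ are future directed null geodesics by construction. By (1), the pull-back of $\rg$ to $H$ is invariant under $(X,\theta)\mapsto(rX,\theta)$ for $0<r\leq1$. Letting $r\to0$ shows that it equals $\rg_{\cB}$, and (3) follows.

Along $\cB$ the surface $\Sigma$ is tangent to $2\nu=\p_{X}+\p_{Y}$, so near $\cB$ it is a graph of the form stated in (4). Finally, let $0<Y\leq Y_{\Sigma}(X,\theta)$ with $X$ small, and follow the flow backwards from this point. Then $X$ decreases while $XY$ and $\theta$ stay constant. As long as $Y\leq Y_{\Sigma}\leq2X$ the orbit remains in the coordinate neighborhood, so it reaches $\Sigma$ at a point with $X>0$. This point lies in $\Sigma^{+}$, because $\p_{\nu}N>0$. The initial point therefore belongs to $\cM^{+}$. \qed

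\end{document}
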